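# Vanishing and Fixed Point Theorems in Chiral Equivariant Cohomology

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Lian, Linshaw and Song attached a chiral equivariant cohomology to every $\mathfrak{sg}[t]$ algebra, and found sufficient conditions for it to be purely classical. We give a necessary and sufficient condition, for every compact connected group, with no underlying manifold and no conformal structure assumed. The chiral and classical theories agree iff they agree in weight one, and this happens iff no normal subgroup of positive dimension has a fixed point, in an algebraic sense. For semisimple groups we prove the converse of their fixed point theorem for the chiral Chern–Weil map. For simple groups we show that the localization map, known to be an isomorphism for manifolds, is always a split surjection but need not be injective.

**Contents**

1. Introduction
2. Comparison with the Classical Theory
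3. The Chiral Characteristic Classes $\mathbf L$ and $\mathbf q$
4. The Fixed Point Algebra
5. The Vanishing Theorem
6. Failure of Localization

## 1. Introduction

Let $G$ be a compact connected Lie group. Write its complexified Lie algebra as $\mathfrak g=\mathfrak z\oplus\mathfrak g_1\oplus\cdots\oplus\mathfrak g_r$, with $\mathfrak z$ the center and the $\mathfrak g_j$ simple.

Chiral equivariant cohomology was introduced by Lian and Linshaw [6], and extended to $\mathfrak{sg}[t]$ modules by Lian, Linshaw and Song [7]. It is defined by
$$\mathbf H_G(\mathcal A)=H\big((\mathcal W(\mathfrak g)\otimes\mathcal A)_{bas}\big),$$
where $\mathcal W(\mathfrak g)$ is the semi-infinite Weil algebra. If $\mathcal A$ is an algebra, there is a chiral Chern–Weil map $\kappa_G:\mathbf H_G(\mathbf C)\to\mathbf H_G(\mathcal A)$.

The central question of [7] is when $\mathbf H_G(\mathcal A)$ is purely classical. For a half $O(\mathfrak{sg})$ TVA, it is enough that $\mathcal A$ be chiral free (Theorem 6.3 of [7]). For the algebra $\mathcal Q'(M)$ of a manifold with a torus action, this is also necessary, and a class of weight one decides the matter (Theorem 5.14). It is not necessary in general (Theorem 4.22, Corollary 6.14). For semisimple $G$ and half $O(\mathfrak{sg})$ TVAs, the question is reduced to the vanishing of the Virasoro class $\kappa_G(\mathbf L)$ (Theorem 4.17). In the other direction, a fixed point makes $\kappa_G$ injective (Theorem 4.20, Remark 4.21).

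The sequel [8] goes much further for manifolds. It computes $\mathbf H_G(\mathcal Q(M))$ and $\mathbf H_G(\mathcal Q'(G/H))$ in terms of point algebras, and treats $\mathcal Q'(M)$ for tori and for groups with one or two simple factors. In particular, for simple $G$ it proves the localization formula
$$\mathbf H_G(\mathcal Q'(M))_+\cong\mathbf H_G(\mathbf C)_+\otimes H(M^G),\tag{1.1}$$
where $+$ denotes positive weight. Its tools, which include Mayer–Vietoris sequences and the local structure of group actions, are not available for a general algebra. The algebra $\mathbf H_{SU(2)}(\mathbf C)$ is studied in [9], and a version for Lie algebroids in [10].

In this paper we answer the question of [7] for all algebras and all $G$.

### 1.1. Modules and algebras

Our $\mathfrak{sg}[t]$ modules have nonnegative weights and arbitrary integer degrees. The operators of the action are written $L_\xi(m),\iota_\xi(m)$, $m\ge0$, also on tensor products. They lower weight by $m$, and $[d,\iota_\xi(m)]=L_\xi(m)$.

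The vanishing theorems of [7] concern algebras contained in an $O(\mathfrak{sg})$ algebra. We need only one consequence of this assumption: for $x=L_\xi,\iota_\xi$ and $a\in\mathcal A$,
$$[x(m),a(k)]=\sum_{j\ge0}\binom mj\,(x(j)a)(m+k-j).\tag{1.2}$$
*In this paper, an $\mathfrak{sg}[t]$ algebra is an $\mathfrak{sg}[t]$ module which is a differential vertex algebra (DVA) satisfying (1.2).* This class is closed under tensor products.

Replacing $\mathcal A$ by the sum of its finite dimensional irreducible $\mathfrak g$ submodules does not change $(\mathcal W(\mathfrak g)\otimes\mathcal A)^{\mathfrak g}$. *We always make this replacement.* Taking $\mathfrak g$ invariants, written $V\mapsto V^G$, is then exact.

### 1.2. Outline of main results

The operators $L_\xi(0),\iota_\xi(0)$ make $\mathcal A$ a $G^*$ module [4], so it has a classical equivariant cohomology $H_G(\mathcal A)$. In section 2 we define a natural map
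$$\rho:\mathbf H_G(\mathcal A)\to H_G(\mathcal A).$$
For a half $O(\mathfrak{sg})$ TVA, $\rho$ is an isomorphism iff $\mathbf H_G(\mathcal A)_+=0$.

Two objects take the place of isotropy data. For an ideal $\mathfrak a\subset\mathfrak g$, put
$$\Phi_{\mathfrak a}\mathcal A=\mathcal A/\mathfrak{sa}[t]\mathcal A,\qquad \Phi=\Phi_{\mathfrak g}.$$
If $\mathcal A$ is an algebra, so is $\Phi_{\mathfrak a}\mathcal A$, and we call it the *fixed point algebra* of $\mathfrak a$. For the center we use the $G^*$ module
$$\mathcal Z(\mathcal A)=\operatorname{coker}\big(\mathcal A[1]\to\mathfrak z^*\otimes\mathcal A[0]\big),\qquad \Gamma\mapsto(\zeta\mapsto L_\zeta(1)\Gamma).$$
Let $\mathbf q_j=\gamma^i\partial\gamma^i\in\mathbf H_G(\mathbf C)[1]$, summed over an orthonormal basis of $\mathfrak g_j$. Our main result is proved in section 5.

**Theorem 1.1.** *For any $G$ and any $\mathfrak{sg}[t]$ algebra $\mathcal A$, the following are equivalent.*

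(a) *$\rho$ is an isomorphism.*

(b) *$\rho$ is an isomorphism in weight one.*

(c) *$H_G(\mathcal Z(\mathcal A))=0$, and $H_G(\Phi_{\mathfrak g_j}\mathcal A)=0$ for $j=1,\dots,r$.*

*If $G$ is semisimple, or if $\mathcal A$ is a half $O(\mathfrak{sg})$ TVA, they are also equivalent to*

(d) *$\kappa_G(\partial\gamma^{\zeta'})=0$ for all $\zeta'\in\mathfrak z^*$, and $\kappa_G(\mathbf q_j)=0$ for all $j$.*

Corollary 5.3 restates (c) without cohomology when $\mathcal A[0]$ has no negative degrees.

In section 4 we prove the converse of the fixed point theorem of [7].

**Theorem 1.2.** *Let $G$ be semisimple and $\mathcal A$ an $\mathfrak{sg}[t]$ algebra. Then $\kappa_G$ is injective iff $\kappa_G(\mathbf q_1\cdots\mathbf q_r)\neq0$ iff $H(\Phi\mathcal A)\ne0$.*

So for simple $G$ there are just two possibilities: either $\kappa_G$ is injective, or $\rho$ is an isomorphism.

One would like to go further and extend (1.1) to all algebras. The quotient map $\mathcal A\to\Phi\mathcal A$, followed by a projection, induces
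$$\lambda:\mathbf H_G(\mathcal A)\to\mathbf H_G(\mathbf C)\otimes H(\Phi\mathcal A)\to\mathbf H_G(\mathbf C)_+\otimes H(\Phi\mathcal A).$$
In sections 4 and 6 we show that exactly half of (1.1) survives.

**Theorem 1.3.** *Let $G$ be simple.*

1. *For every $\mathfrak{sg}[t]$ module $\mathcal A$, the map*
$$(\rho,\lambda):\mathbf H_G(\mathcal A)\to H_G(\mathcal A)\oplus\big(\mathbf H_G(\mathbf C)_+\otimes H(\Phi\mathcal A)\big)$$
*is a naturally split surjection. All eigenvalues of $\mathbf L(1)$ on its kernel exceed $1$.*
2. *There is an abelian half $O(\mathfrak{sg})$ TVA for which the kernel is nonzero in weight $3$, and also in weight $2$ if $G$ has rank at least two.*

We do not determine this kernel in general.

### 1.3. Notation

We follow [7]. Repeated indices are summed.

| | |
|---|---|
| $\mathcal W=\mathcal S\otimes\mathcal E$ | the semi-infinite Weil algebra; $W=\mathcal W[0]$ is the classical one |
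| $\beta,\gamma,b,c$ | its generators, of degrees $-2,2,-1,1$ and weights $1,0,1,0$ |
| $\Theta_{\mathcal S}^\xi+\Theta_{\mathcal E}^\xi,\ b^\xi$ | the fields $L_\xi,\iota_\xi$ of $\mathcal W$ |
| $V^p[w]$ | the subspace of degree $p$ and weight $w$ |
| $a(k)=a\circ_k$ | the $k$th Fourier mode of $a$ |
| $\mathcal B_{hor}$, $\mathcal B_{bas}$ | the elements killed by all $\iota_\xi(m)$, and by all of $\mathfrak{sg}[t]$, respectively |
| $\mathcal B_{cl}$ | the elements killed by all $L_\xi(0),\iota_\xi(0)$ |
| $\tilde{\mathcal A}$ | the $\mathfrak g[t]$ module $(\mathcal E\otimes\mathcal A)_{hor}$ |
| $\mathfrak n$ | the Lie algebra $t\mathfrak g[t]$ |

## 2. Comparison with the Classical Theory

### 2.1. The comparison map

The conformal vector of $\mathcal W$ is $d(\beta^i\partial c^i)$, and $\beta^i\partial c^i\in\mathcal W_{cl}$ [6]. Thus $(\beta^i\partial c^i)(1)$ contracts the positive weight part of $\mathcal W$ as a $G^*$ module, and
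$$H\big((\mathcal W\otimes\mathcal A)_{cl}\big)=H\big((W\otimes\mathcal A)_{cl}\big)=H_G(\mathcal A).$$
We define $\rho$ by the inclusion $(\mathcal W\otimes\mathcal A)_{bas}\subset(\mathcal W\otimes\mathcal A)_{cl}$. It is an isomorphism in weight zero, and $\rho\kappa_G$ vanishes in positive weight. If $\mathcal A$ is a half $O(\mathfrak{sg})$ TVA with contracting homotopy $g$, then $g(1)$ commutes with $\mathfrak{sg}$ (Lemma 4.10 of [7]). In that case $H_G(\mathcal A)=H_G(\mathcal A[0])$.

Two standard facts will be used often. First, a horizontal element with horizontal differential is basic.

Second, the operators $\iota_\xi(m)$ and $c^i(-m-1)$, $m\ge0$, generate a Clifford algebra acting on $\mathcal E\otimes\mathcal A$. Hence setting all $\partial^kc^i$ to zero gives a natural bijection
$$\tilde{\mathcal A}\to\langle b\rangle\otimes\mathcal A.\tag{2.1}$$
In particular $\mathcal A\mapsto\tilde{\mathcal A}$ is exact. The same argument with $m=0$ alone shows that $\mathcal A\mapsto(\mathcal W\otimes\mathcal A)_{cl}$ is exact.

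### 2.2. A filtration

We compute $H^*(\mathfrak n,X)$ from $\Lambda\mathfrak n^*\otimes X$, where $\mathfrak n^*$ is the graded dual and the dual of $\mathfrak gt^m$ has weight $m$. So $p$-cochains have weight at least $p$.

**Lemma 2.1.** *Let $\mathcal B$ be a direct summand of the module $\mathcal W\otimes\mathcal A$, and put $\mathcal H^p(\mathcal B)=H^p(\mathfrak n,\mathcal B_{hor})^G$. Then $d$ induces a differential on each $\mathcal H^p(\mathcal B)$. If $\mathcal H^p(\mathcal B)[w]=0$ for all $p\ge2$, then $(\mathcal B_{cl}/\mathcal B_{bas})[w]$ is naturally quasi-isomorphic to $\mathcal H^1(\mathcal B)[w]$. The hypothesis always holds for $w=1$.*

Proof: Let $F_p\subset\mathcal B_{cl}$ consist of the elements killed by every product of $p+1$ operators $\iota_x$, $x\in\mathfrak n$. This filtration is finite in each weight. For $a\in F_p$ define
$$\sigma_p(a)(x_1,\dots,x_p)=\iota_{x_p}\cdots\iota_{x_1}a.$$
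This is an invariant cochain with values in $\mathcal B_{hor}$, and $\ker\sigma_p=F_{p-1}$. Every invariant cochain arises in this way. For $\mathcal W\otimes\mathcal A$, replace the dual of $\xi_it^m$ by the operator $c^i(-m-1)$; the property then passes to summands. From $[d,\iota_x]=L_x$ we get $dF_p\subset F_{p+1}$ and $\sigma_{p+1}d=\delta\sigma_p$, where $\delta$ is the Chevalley–Eilenberg differential.

The spaces $K_p=\{a\in F_p\mid da\in F_p\}$ form an increasing family of subcomplexes, with $K_0=\mathcal B_{bas}$. For $p\geq1$, $\sigma_p$ identifies $K_p/(F_{p-1}+dF_{p-1})$ with $\mathcal H^p(\mathcal B)$. The complex $(F_{p-1}+dF_{p-1})/K_{p-1}$ is acyclic, because if $a+da'$ is closed in it, then $a\in K_{p-1}$. So $K_p/K_{p-1}\to\mathcal H^p(\mathcal B)$ is a quasi-isomorphism. Under the hypothesis, both maps
$$\mathcal B_{cl}/\mathcal B_{bas}\leftarrow K_1/K_0\to\mathcal H^1(\mathcal B)$$
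are therefore quasi-isomorphisms in weight $w$. $\Box$

## 3. The Chiral Characteristic Classes $\mathbf L$ and $\mathbf q$

In this section $G$ is semisimple. We identify $\mathfrak g$ with $\mathfrak g^*$ by the Killing form and fix an orthonormal basis $\xi_i$. Put $\tau=\Theta^i_{\mathcal S}b^i+\beta^i\partial c^i\in\mathcal W_{cl}$. Then
$$\iota_\xi(m)\tau=\delta_{m,1}\beta^\xi,\qquad \mathbf L=d\tau=\omega+C,\qquad \omega=\;:\!\beta^i\partial\gamma^i\!:+:\!\Theta^i_{\mathcal S}\Theta^i_{\mathcal S}\!:,\tag{3.1}$$
where $C$ is a linear combination of monomials $\gamma bb$. The element $\mathbf L$ is basic, and its class is a nonzero conformal structure on $\mathbf H_G(\mathbf C)$. See Theorem 7.16 and Corollary 7.17 of [6], Corollary 4.18 of [7], and section 3 of [9].

### 3.1. The eigenspaces of $\mathbf L(1)$

The currents $\Theta^\xi_{\mathcal S}$ generate an affine algebra $\hat{\mathfrak g}$ whose level is minus the Killing form. The coset Virasoro element $\omega$ commutes with them, and
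$$\omega(1)=\mathrm{wt}+\mathrm{Cas}+2\sum_{m>0}\Theta^i_{\mathcal S}(-m)\Theta^i_{\mathcal S}(m).\tag{3.2}$$
Here wt is the weight, and Cas is the Casimir operator of $\mathfrak g$, which is positive on nontrivial irreducible modules.

Each $\mathcal W^p[w]$ is finite dimensional. Let $\mathcal S^{(h)}$ and $\mathcal W^{(h)}$ be the generalized eigenspaces of $\omega(1)$ and $\mathbf L(1)$, respectively, with eigenvalue $h$. Since $\mathbf L$ is closed and basic, $\mathcal W=\bigoplus_h\mathcal W^{(h)}$ as $\mathfrak{sg}[t]$ modules. Accordingly $\mathbf H_G(\mathcal A)=\bigoplus_h\mathbf H_G(\mathcal A)^{(h)}$ for every module $\mathcal A$.

**Lemma 3.1.** *There is an isomorphism of $\mathfrak g[t]$ modules $(\mathcal W^{(h)}\otimes\mathcal A)_{hor}\cong\mathcal S^{(h)}\otimes\tilde{\mathcal A}$, natural in $\mathcal A$.*

Proof: Grade $\mathcal W$ by ghost number, the number of $c$'s minus the number of $b$'s. Then $\omega(1)$ preserves it and $C(1)$ lowers it by two. So on each $\mathcal W^p[w]$, the operator $\mathbf L(1)$ is block triangular with diagonal part $\omega(1)$. Hence the spectral projection $\mathcal W\to\mathcal S^{(h)}\otimes\mathcal E$ is bijective on $\mathcal W^{(h)}$. It commutes with all $L_\xi(m)$ and $\iota_\xi(m)$. $\Box$

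The next lemma is an affine form of the Casselman–Osborne lemma [1]; compare [3]. We use the dimension shifting argument of Vogan [11].

**Lemma 3.2.** *The operator induced by $\omega(1)$ on $H^p(\mathfrak n,\mathcal S)$ is $\mathrm{wt}+\mathrm{Cas}$.*

Proof: Consider all $\hat{\mathfrak g}$ modules $N$ of the same level which are graded by nonnegative weights and locally finite over $\mathfrak g$. Formula (3.2) defines a natural endomorphism of each, and we prove the assertion for all of them. For $p=0$ it is immediate.

Embed $N$ in the graded module $N'$ coinduced from its restriction to $\mathfrak g[t^{-1}]$. By the PBW theorem, $N'=U(\mathfrak n)^*\otimes N$, with $\mathfrak n$ acting on the first factor. So $N'$ belongs to our category and has no higher $\mathfrak n$ cohomology. For $p\ge1$ the connecting map $H^{p-1}(\mathfrak n,N'/N)\to H^p(\mathfrak n,N)$ is onto, and it commutes with all three operators. Now use induction on $p$. $\Box$

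**Corollary 3.3.** *The eigenvalues $h$ are nonnegative. For any $\mathfrak g[t]$ module $X$ graded by nonnegative weights, $H^p(\mathfrak n,\mathcal S^{(h)}\otimes X)=0$ if $p>h$. The space $U=H^1(\mathfrak n,\mathcal S^{(1)})$ is concentrated in weight one, and $G$ acts trivially on it.*

Proof: A nonzero $\mathcal S^{(h)}$ has nonzero $H^0$, so $h\geq0$. The assertions for $X=\mathbf C$ and for $U$ hold because $\mathrm{wt}\ge p$ on $H^p$ and $\mathrm{Cas}\ge0$. A general $X$ is filtered by the submodules $X[\le w]$, and $\mathfrak n$ acts trivially on the successive quotients. $\Box$

In particular, *the functors $\mathcal A\mapsto(\mathcal W^{(0)}\otimes\mathcal A)_{bas}$ and $\mathcal A\mapsto(\mathcal S^{(0)}\otimes\mathcal E\otimes\mathcal A)_{bas}$ are exact.*

**Theorem 3.4.** *For every module $\mathcal A$, the map $\rho$ is an isomorphism $\mathbf H_G(\mathcal A)^{(0)}\to H_G(\mathcal A)$ and kills the other eigenspaces. Moreover $\mathbf H_G(\mathcal A)^{(h)}=0$ for $0<h<1$. In particular, if $\mathcal A$ is an algebra with $\kappa_G(\mathbf L)=0$, then $\rho$ is an isomorphism.*

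Proof: On $(\mathcal W\otimes\mathcal A)_{cl}$ we have $\mathbf L(1)=[d,\tau(1)]$. Therefore
$$(\mathcal W^{(h)}\otimes\mathcal A)_{cl}\ \text{ is acyclic for }h\ne0.\tag{3.3}$$
If $h<1$, then $\mathcal H^p(\mathcal W^{(h)}\otimes\mathcal A)=0$ for all $p\ge1$, by Lemma 3.1 and Corollary 3.3. Apply Lemma 2.1. $\Box$

### 3.2. The ideal generated by $\mathbf q$

In this subsection $G$ is simple, $n=\dim\mathfrak g$, and $\mathbf q=\gamma^i\partial\gamma^i$.

**Lemma 3.5.** *There is a $G$ map $\mathfrak g\to\mathcal S$, $\eta\mapsto s^\eta$, such that $\Theta^\xi_{\mathcal S}(m)s^\eta=\delta_{m,1}\beta^\xi\beta^\eta$ for all $m\ge1$.*

Proof: The automorphism $\gamma\mapsto\beta$, $\beta\mapsto-\gamma$ of $\mathcal S$ fixes the currents. So it suffices to solve $\Theta^\xi_{\mathcal S}(1)s^\eta=\gamma^\xi\gamma^\eta$ with $s^\eta$ of weight one.

Identify $\operatorname{Hom}(\mathfrak g,\mathcal S[0])$ with the space of polynomial maps $\mathfrak g\to\mathfrak g$. For a polynomial $f$, the map $s\mapsto(\xi\mapsto\Theta_{\mathcal S}^\xi(1)s)$ sends $\gamma^\eta(-2)f$ and $\beta^\eta(-1)f$ to
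$$x\mapsto f(x)[\eta,x]\qquad\text{and}\qquad x\mapsto[\eta,\nabla f(x)].$$
Use the nondegenerate invariant pairing on polynomial maps for which $x_i$ is adjoint to $\partial_i$. A homogeneous quadratic map $\phi$ orthogonal to the image then satisfies
$$[\xi_i,\partial_i\phi]=0,\qquad[x,\phi(x)]=0.$$

By Kostant [5], the gradients of the basic invariants form a basis of the centralizer of each regular element, and the nonregular elements have codimension at least two. So the second equation makes $\phi$ a polynomial combination of these gradients (see also [2]). Thus $\phi(x)=\langle a,x\rangle x+\nabla P(x)$, where $P$ is an invariant cubic, possibly zero. The first equation now reads $[a,x]=0$, so $a=0$ and $\phi$ is $G$ invariant.

It follows that the image contains every nontrivial isotypic component of the quadratic maps. In particular it contains the maps $x\mapsto\langle\eta,x\rangle x$, and we choose preimages equivariantly. $\Box$

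**Theorem 3.6.** *There is a class $\mathbf F\in\mathbf H^{-4}_G(\mathbf C)[4]$ with $\mathbf q\circ_2\mathbf F=-(n+2)\mathbf L$.*

Proof: Put $v=\frac12\gamma^i\gamma^i$ and $\bar v=\frac12\beta^i\beta^i$. Both are basic, and $dv=0$, $d\bar v=-\beta^ib^i$. Let
$$u=\bar v\circ_{-1}\tau-s^ib^i.$$
By (3.1), for $m\ge0$,
$$\iota_\xi(m)\,d(\bar v\circ_{-1}\tau)=\delta_{m,1}\,\beta^\xi\beta^ib^i.$$
The element $s^ib^i$ is horizontal and $G$ invariant. So by the lemma,
$$\iota_\xi(m)\,d(s^ib^i)=L_\xi(m)(s^ib^i)=\delta_{m,1}\,\beta^\xi\beta^ib^i.$$
Hence $\mathbf F=du$ is horizontal and closed, and therefore basic.

On polynomials in the $\beta^i$, the operator $v(1)$ is half the Laplacian. Thus
$$\iota_\xi(m)(v\circ_1u)=\delta_{m,1}\,v(1)(\bar v\beta^\xi)=\delta_{m,1}\,\tfrac{n+2}2\,\beta^\xi .$$
So $v\circ_1u-\frac{n+2}2\tau$ is horizontal. Its differential $v\circ_1\mathbf F-\frac{n+2}2\mathbf L$ is basic, so it is basic itself. Therefore $v\circ_1\mathbf F=\frac{n+2}2\mathbf L$ in cohomology. Finally $\mathbf q=\partial v$, whence $\mathbf q(2)=-2v(1)$. $\Box$

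For $SU(2)$, a class of this degree and weight was found by Linshaw [9].

## 4. The Fixed Point Algebra

### 4.1. Coinvariants

**Lemma 4.1.** *If $\mathcal A$ is an algebra and $\mathfrak a\subset\mathfrak g$ is an ideal, then $J=\mathfrak{sa}[t]\mathcal A$ is a vertex algebra ideal. Hence $\Phi_{\mathfrak a}\mathcal A$ is an $\mathfrak{sg}[t]$ algebra.*

Proof: Clearly $J$ is stable under $d$ and $\mathfrak{sg}[t]$. Let $x\in\mathfrak{sa}$, $a,a'\in\mathcal A$ and $k\in\mathbf Z$. By (1.2),
$$\pm\, a(k-m)\,x(m)a'+\sum_j\binom mj(x(j)a)(k-j)a'\in J\qquad(m\ge0).$$
The first term is zero for large $m$, and the polynomials $\binom mj$ in $m$ are linearly independent. So each $(x(j)a)(k-j)a'$ lies in $J$. Then the first term lies in $J$ for every $m$. $\Box$

**Lemma 4.2.** *If $G$ is semisimple, then $\tilde{\mathcal A}/\mathfrak g[t]\tilde{\mathcal A}\cong\Phi\mathcal A$, naturally in the module $\mathcal A$.*

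Proof: All modes $b^\eta(k)$, $k\in\mathbf Z$, act on $\tilde{\mathcal A}$. For $a\in\tilde{\mathcal A}$ and large $m$,
$$b^{[\xi,\eta]}(k)a=L_\xi(m)\,b^\eta(k-m)a.$$
So the images of these modes lie in $\mathfrak g[t]\tilde{\mathcal A}$.

Let $\epsilon:\mathcal E\otimes\mathcal A\to\mathcal A$ take the coefficient of $1\in\mathcal E$. By (2.1), its restriction to $\tilde{\mathcal A}$ is onto, with kernel $\sum_{k<0}b(k)\tilde{\mathcal A}$. For $k\ge0$ we have $b^\eta(k)a=-(1\otimes\iota_\eta(k))a$. Thus $\epsilon$ induces an isomorphism
$$\tilde{\mathcal A}\Big/\sum_{k\in\mathbf Z}b(k)\tilde{\mathcal A}\ \cong\ \mathcal A\Big/\sum_{k\ge0}\iota(k)\mathcal A .$$
Only terms $c(l)b(k)$ with $k,l\ge0$ contribute to $\epsilon(\Theta_{\mathcal E}^\xi(m)a)$, so this element lies in $\sum\iota(k)\mathcal A$. Hence the isomorphism commutes with $\mathfrak g[t]$. Take coinvariants. $\Box$

### 4.2. The eigenvalue one

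In this subsection $G$ is simple of dimension $n$. Let $X$ be a $\mathfrak g[t]$ module, graded by nonnegative weights and locally finite over $\mathfrak g$. Put
$$\Psi(X)=H^1(\mathfrak n,\mathcal S^{(1)}\otimes X)^G.$$

**Lemma 4.3.** *The map $\Psi(X)\to\Psi(X/\mathfrak g[t]X)=U\otimes(X/\mathfrak g[t]X)$ is an isomorphism.*

Proof: By Corollary 3.3, $\Psi$ is right exact. If $X$ is concentrated in weight $w$, then $\Psi(X)=U\otimes X^G$ is concentrated in weight $w+1$. Filtering by weight, we see that $\Psi(X)[w+1]=0$ whenever $X[w]=0$.

Fix $w$ and work in weight $w+1$. Dividing $X$ by $X[<w]$ changes neither side, so we may assume that $X[<w]=0$. Then
$$U\otimes X[w]^G=\Psi(X[w])\to\Psi(X)[w+1]$$
is onto. It suffices to show that it kills $y\otimes x$ when $x\in X[w]^G\cap\mathfrak g[t]X$.

Since $\mathfrak gt$ generates $\mathfrak n$, averaging gives $x=L_{\xi_i}(1)\Gamma_{\xi_i}$ for some $G$ map $\Gamma:\mathfrak g\to X[w+1]$. Represent $y$ by an invariant cocycle $\xi t\mapsto y_\xi\in\mathcal S^{(1)}[0]$. The coboundary of $y_{\xi_i}\otimes\Gamma_{\xi_i}$ is the cocycle
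$$\xi t^m\mapsto\delta_{m,1}\,y_{\xi_i}\otimes L_\xi(1)\Gamma_{\xi_i},$$
which takes values in $\mathcal S^{(1)}\otimes X[w]$. Its class in $U\otimes X[w]^G$ is unchanged by the projection $X[w]\to X[w]^G$. By Schur's lemma, this projection sends $L_\xi(1)\Gamma_\eta$ to $\frac1n\langle\xi,\eta\rangle x$. So the class is $\frac1ny\otimes x$, and it vanishes in $\Psi(X)$. $\Box$

**Theorem 4.4.** *For every module $\mathcal A$, the map $\lambda$ restricts to an isomorphism*
$$\mathbf H_G(\mathcal A)^{(1)}\cong\mathbf H_G(\mathbf C)[1]\otimes H(\Phi\mathcal A).$$

Proof: By (3.3), Corollary 3.3 and Lemmas 2.1 and 3.1, the left side is naturally isomorphic, up to a degree shift, to the cohomology of $\mathcal H^1(\mathcal W^{(1)}\otimes\mathcal A)=\Psi(\tilde{\mathcal A})$. By Lemmas 4.2 and 4.3, $\mathcal A\to\Phi\mathcal A$ induces an isomorphism on this complex. Since $\mathfrak{sg}[t]$ acts trivially on $\Phi\mathcal A$ and $\mathbf L$ is a conformal structure on $\mathbf H_G(\mathbf C)$, the right side is $\mathbf H_G(\Phi\mathcal A)^{(1)}$. $\Box$

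*Proof of Theorem 1.3, part 1:* By Theorems 3.4 and 4.4, $(\rho,\lambda)$ is an isomorphism in eigenvalues $h\le1$. For $a\in H(\Phi\mathcal A)$, let $\mathbf q_a\in\mathbf H_G(\mathcal A)^{(1)}$ be the preimage of $\mathbf q\otimes a$.

The submodule of $\mathbf H_G(\mathbf C)$ generated by $\mathbf q$ is stable under $\partial=\mathbf L(0)$, so it is a two-sided ideal. By Theorem 3.6 it contains $\mathbf L$, and hence all of $\mathbf H_G(\mathbf C)_+$. For each $x$ in a homogeneous basis of $\mathbf H_G(\mathbf C)_+$, choose a homogeneous polynomial $P_x$ in the modes of $\mathbf H_G(\mathbf C)$ with $x=P_x\mathbf q$.

The map $\mathbf H_G(\mathcal A)\to\mathbf H_G(\Phi\mathcal A)$ commutes with these modes, so $\lambda(P_x\mathbf q_a)=x\otimes a$. The eigenvalue of $P_x\mathbf q_a$ is the weight of $x$, so $\rho$ kills it. This gives the natural splitting. $\Box$

### 4.3. Injectivity of the chiral Chern–Weil map

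Now let $G$ be semisimple. To handle several simple factors we need a substitute for invariant open sets.

Let $\mathcal A$ be an algebra and $f\in\mathcal A^0[0]^G$. The modes of weight zero elements generate a supercommutative algebra of operators. By (1.2), it is normalized by $d$ and $\mathfrak{sg}[t]$. Let $\mathcal A[f^{-1}]$ be the space obtained by inverting the operator $f(-1)$. It becomes an $\mathfrak{sg}[t]$ module by the quotient rule
$$x\,f(-1)^{-k}a=f(-1)^{-k}xa-k\,f(-1)^{-k-1}[x,f(-1)]a.\tag{4.1}$$
We do not need a vertex algebra structure on it.

For an ideal $\mathfrak a$, write $\mathcal C_{\mathfrak a}(\mathcal A)=(\mathcal W(\mathfrak a)\otimes\mathcal A)_{\mathfrak a-bas}$. Let $\hat f\in\mathcal C_{\mathfrak a}(\mathcal A)[0]$ be the element corresponding to $1\otimes f$ under (2.1) for $\mathfrak a$.

**Lemma 4.5.** *Let $\mathfrak g=\mathfrak a\oplus\mathfrak a'$.*

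1. $\mathcal C_{\mathfrak a}(\mathcal A[f^{-1}])=\mathcal C_{\mathfrak a}(\mathcal A)[\hat f^{-1}]$.
2. $\Phi(\mathcal A[f^{-1}])=(\Phi\mathcal A)[f^{-1}]$.
3. *If $f\in\mathfrak{sa}'[t]\mathcal A$, then $\hat f\in\mathfrak{sa}'[t]\,\mathcal C_{\mathfrak a}(\mathcal A)$.*

Proof: For part 1, note that $(\hat f-f)(-1)$ is a sum of products of supercommuting modes, each product containing a mode of some $c^i$. Only finitely many of these odd modes can contribute to a power of this operator in a given weight. So it is nilpotent in each weight, and inverting $f(-1)$ on $\mathcal W(\mathfrak a)\otimes\mathcal A$ is the same as inverting $\hat f(-1)$. The latter commutes with $\mathfrak{sa}[t]$. In each weight the basic subspace is a finite intersection of kernels, so its formation commutes with localization.

For part 2, let $J=\mathfrak{sg}[t]\mathcal A$. By (4.1) and Lemma 4.1, $\mathfrak{sg}[t](\mathcal A[f^{-1}])\subset J[f^{-1}]$. For the reverse inclusion, we must show that the last term of (4.1) lies in $\mathfrak{sg}[t](\mathcal A[f^{-1}])$. It vanishes if $x=L_\eta(m)$. If $x=\iota_\eta(m)$, it lies in the image of a mode of $\iota_\eta(0)f$. This element is a sum of elements $L_\xi(0)e$ with $e\in\mathcal A[0]$. For any $a\in\mathcal A[f^{-1}]$ and large $l$, we have $(L_\xi(0)e)(k)a=L_\xi(l)\,e(k-l)a$, as required.

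For part 3, choose finitely many homogeneous $x_k\in\mathfrak{sa}'[t]$ with $f\in\sum x_k\mathcal A$. Each $x_k$ commutes with $\mathfrak{sa}[t]$. The functor $E=(\mathcal S(\mathfrak a)^{(0)}\otimes\mathcal E(\mathfrak a)\otimes-)_{\mathfrak a-bas}$ is exact, and $1\in\mathcal S(\mathfrak a)^{(0)}$. Hence $\hat f\in E(\sum x_k\mathcal A)=\sum x_kE(\mathcal A)$. $\Box$

**Lemma 4.6.** *If $f\in\mathfrak{sg}[t]\mathcal A+d\mathcal A$, then $\mathbf q_1\cdots\mathbf q_r\otimes1$ is exact in $\mathcal C_{\mathfrak g}(\mathcal A[f^{-1}])$.*

Proof: We use induction on $r$. If $r=0$, then $f(-1)$ is both invertible and null-homotopic, so the complex is acyclic.

Otherwise put $\mathfrak a=\mathfrak g_2\oplus\cdots\oplus\mathfrak g_r$ and $\mathbf q'=\mathbf q_2\cdots\mathbf q_r$. Let $\mathcal B=\mathcal C_{\mathfrak a}(\mathcal A)$, an $\mathfrak{sg}_1[t]$ algebra. Write $f=e+f'$ in $\mathcal A^0[0]^G$, with $e\in\mathfrak{sg}_1[t]\mathcal A$ and $f'\in\mathfrak{sa}[t]\mathcal A+d\mathcal A$. By induction and part 1 of the preceding lemma, $\mathbf q'$ is exact in $\mathcal B[\hat f'^{-1}]$. By part 3, $\hat f=\hat f'$ in $\Phi_{\mathfrak g_1}\mathcal B$. So part 2 gives
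$$\Phi_{\mathfrak g_1}(\mathcal B[\hat f^{-1}])=\Phi_{\mathfrak g_1}(\mathcal B[\hat f'^{-1}]),$$
and $\mathbf q'$ is exact in this complex. Apply Theorem 4.4 to $\mathfrak g_1$ and the module $\mathcal B[\hat f^{-1}]$. It shows that $\mathbf q_1\otimes\mathbf q'$ is exact in $\mathcal C_{\mathfrak g_1}(\mathcal B[\hat f^{-1}])=\mathcal C_{\mathfrak g}(\mathcal A[f^{-1}])$. $\Box$

*Proof of Theorem 1.2:* If the vertex algebra $H(\Phi\mathcal A)$ is nonzero, so is its unit. The composite of $\kappa_G$ with $\mathbf H_G(\mathcal A)\to\mathbf H_G(\mathbf C)\otimes H(\Phi\mathcal A)$ is then injective; this is the argument of Remark 4.21 of [7].

Each $\mathbf q_j$ is nonzero by Theorem 3.6, and so is their product by the Künneth formula. Thus injectivity gives $\kappa_G(\mathbf q_1\cdots\mathbf q_r)\ne0$.

Finally, if $H(\Phi\mathcal A)=0$, Lemma 4.6 with $f=1$ gives $\kappa_G(\mathbf q_1\cdots\mathbf q_r)=0$. $\Box$

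**Remark 4.7.** Semisimplicity is needed. For a circle and $\mathcal A=\mathcal W$ we have $\Phi\mathcal A=0$. But Theorem 6.1 and Remark 6.7 of [7] give $\mathbf H_G(\mathcal A)=H(\mathcal A_{bas})=\langle\gamma\rangle$, and $\kappa_G$ is an isomorphism.

## 5. The Vanishing Theorem

### 5.1. The abelian case

In this subsection $G$ is a torus, $\mathcal A$ is an algebra, and $\mathcal B=\mathcal W\otimes\mathcal A$. There is no Virasoro class here, so we construct a homotopy directly. We have
$$\mathcal H^1(\mathcal B)[1]=\operatorname{coker}\big(\mathcal B_{hor}[1]^G\to\mathfrak z^*\otimes\mathcal B_{bas}[0]\big),\tag{5.1}$$
where the map is given by the $L_\zeta(1)$ and the differential is induced by $-d$. Under Lemma 2.1, $\partial c^{\zeta'}\in\mathcal B_{cl}/\mathcal B_{bas}$ corresponds to $\zeta'\otimes1$.

**Lemma 5.1.** *If all the cocycles $\zeta'\otimes1$ are exact in (5.1), then $\rho$ is an isomorphism.*

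Proof: Index $L$ and $\iota$ by a basis of $\mathfrak z$. By assumption there are $\Gamma_i\in\mathcal B^0_{hor}[1]^G$ and $y_{ij}\in\mathcal B^{-1}_{bas}[0]$ with $L_j(1)\Gamma_i=\delta_{ij}-dy_{ij}$. The entries of this matrix lie in the commutative ring $\mathcal B^0_{bas}[0]$, whose modes commute with $\mathfrak{sg}[t]$. After multiplying the $\Gamma_i$ by the adjugate matrix, we may assume that
$$L_j(1)\Gamma_i=\delta_{ij}\,e,\qquad e=1-dy,\quad y\in\mathcal B^{-1}_{bas}[0].$$
Put $e_k=e(k-1)$. It lowers weight by $k$, and the $e_k$ commute with each other, with $d$, and with $\mathfrak{sg}[t]$. On $\mathcal B_{cl}$ define
$$R=\sum_{l\ge1}\frac1l\,\Gamma_i(-l)\,\iota_i(l),\qquad D=[d,R]=\sum_{l\ge1}\frac1l\Big((d\Gamma_i)(-l)\,\iota_i(l)+\Gamma_i(-l)\,L_i(l)\Big).$$
For $x=L_j$ or $\iota_j$, and $k\ge1$, formula (1.2) gives
$$[x(k),D]=\sum_{l\ge1}\frac kl\,e_{k-l}\,x(l).\tag{5.2}$$

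Fix a weight $w$. Let $M_s\subset\mathcal B_{cl}[w]$ be the subspace killed by every product of $s+1$ operators $x(k)$, $k\ge1$. Then $M_0=\mathcal B_{bas}[w]$ and $M_w=\mathcal B_{cl}[w]$. By (5.2), $D$ preserves each $M_s$, and for $a\in M_s$,
$$x_1(k_1)\cdots x_s(k_s)\,(D-se_0)a=\sum_{\nu=1}^s\ \sum_{l\ge1,\ l\ne k_\nu}\frac{k_\nu}l\,e_{k_\nu-l}\;x_1(k_1)\cdots x_\nu(l)\cdots x_s(k_s)\,a.$$

Iterating, we can write $x_1(k_1)\cdots x_s(k_s)(D-se_0)^Na$ as a sum of terms $e_{j_1}\cdots e_{j_N}a'$. Here every $j_\mu\ne0$, and both $a'$ and the term itself have weight at most $w$. As the $e_j$ commute, a nonzero term has at most $w$ positive indices and at most $w$ negative ones. Hence $(D-se_0)^{2w+1}M_s\subset M_{s-1}$, and
$$\prod_{s=1}^w(D-se_0)^{2w+1}=0\quad\text{on }(\mathcal B_{cl}/\mathcal B_{bas})[w],$$
the factor with $s=w$ acting first.

Both $R$ and $y(-1)$ act on this quotient. So on its cohomology $D=0$ and $e_0=1$, and the product is a nonzero scalar. Therefore the quotient is acyclic. $\Box$

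### 5.2. The general case

Let $G$ be arbitrary, $\mathfrak k=[\mathfrak g,\mathfrak g]$, and $\mathcal A$ an algebra. Put $\mathcal D=(\mathcal W\otimes\mathcal A)_{cl}$, and let $\mathcal D^{\mathfrak a}\subset\mathcal D$ be the subalgebra killed by $\mathfrak{sa}[t]$. Then $\rho$ factors as
$$H(\mathcal D^{\mathfrak g})\xrightarrow{\ \rho'\ }H(\mathcal D^{\mathfrak k})\xrightarrow{\ \rho''\ }H(\mathcal D).$$
Here $\rho'$ is the comparison map of the $\mathfrak{sz}[t]$ algebra $\mathcal C_{\mathfrak k}(\mathcal A)$, and $\rho''$ is that of the $\mathfrak{sk}[t]$ algebra $(\mathcal W(\mathfrak z)\otimes\mathcal A)_{\mathfrak z-cl}$. Both respect the eigenspaces of section 3.1 for $\mathfrak k$.

**Lemma 5.2.** *The element $\mathbf q_j$ is exact in $\mathcal D^{\mathfrak k}$ iff $H_G(\Phi_{\mathfrak g_j}\mathcal A)=0$. If this holds for all $j$, then $\rho''$ is an isomorphism.*

Proof: The Virasoro elements of the other simple ideals commute with $\mathbf q_j$. By Theorem 3.4 for the sum of those ideals, $\mathbf q_j$ is exact in $\mathcal D^{\mathfrak k}$ iff it is exact in $\mathcal D^{\mathfrak g_j}$.

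Let $\mathfrak g'$ be the ideal complementary to $\mathfrak g_j$, and put $\mathcal A'=(\mathcal W(\mathfrak g')\otimes\mathcal A)_{\mathfrak g'-cl}$. Then $\mathcal D^{\mathfrak g_j}=\mathcal C_{\mathfrak g_j}(\mathcal A')$. By Theorem 1.2, $\mathbf q_j$ is exact there iff $H(\Phi_{\mathfrak g_j}\mathcal A')=0$. Since $\mathcal A\mapsto\mathcal A'$ is exact, it commutes with $\Phi_{\mathfrak g_j}$, and so
$$H_G(\Phi_{\mathfrak g_j}\mathcal A)=S(\mathfrak g_j^*)^G\otimes H(\Phi_{\mathfrak g_j}\mathcal A').$$
This proves the first assertion.

If all the $\mathbf q_j$ are exact, then so is the Virasoro element of each $\mathfrak g_j$, by Theorem 3.6. Their sum is the Virasoro element of $\mathfrak k$. Now apply Theorem 3.4. $\Box$

*Proof of Theorem 1.1:* We first identify the eigenvalue zero part of $(\mathcal D^{\mathfrak k}/\mathcal D^{\mathfrak g})[1]$. The functor
$$E(\mathcal N)=\Big(\mathcal W(\mathfrak z)\otimes\big(\mathcal W(\mathfrak k)^{(0)}\otimes\mathcal N\big)_{\mathfrak k-bas}\Big)^G_{\mathfrak z-hor}$$
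is exact. On $E(\mathcal A)$, the operators $L_\zeta(1)$ act only through $\mathcal A$, where they define a module map $\mathcal A\to\mathfrak z^*\otimes\mathcal A$ of weight $-1$. So by Lemma 2.1 and (5.1), the complex in question is quasi-isomorphic to
$$\operatorname{coker}\big(E(\mathcal A)[1]\to\mathfrak z^*\otimes E(\mathcal A)[0]\big)=\big(W(\mathfrak z)\otimes W(\mathfrak k)^{(0)}\otimes\mathcal Z(\mathcal A)\big)_{cl}.$$
By (3.3), dropping the superscript $(0)$ does not change the cohomology. Thus
$$H^{*+1}(\mathcal D^{\mathfrak k}/\mathcal D^{\mathfrak g})[1]^{(0)}\cong H^*_G(\mathcal Z(\mathcal A)),\qquad \partial c^{\zeta'}\mapsto\zeta'\otimes1.\tag{5.3}$$
By Lemma 5.1, $\rho'$ is an isomorphism as soon as the classes $\zeta'\otimes1$ vanish in $H_G(\mathcal Z(\mathcal A))$. Together with Lemma 5.2, this shows that (c) implies (a). Clearly (a) implies (b) and (d).

Assume (b). By Theorem 3.4, $\rho''$ is an isomorphism in eigenvalue zero. Hence $\rho'$ is an isomorphism in weight one and eigenvalue zero, and (5.3) gives $H_G(\mathcal Z(\mathcal A))=0$. Also $\rho\kappa_G(\mathbf q_j)=0$, so $\kappa_G(\mathbf q_j)=0$, and Lemma 5.2 gives $H_G(\Phi_{\mathfrak g_j}\mathcal A)=0$. This is (c).

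Assume (d). By Lemma 5.2, $\rho''$ is an isomorphism, and for semisimple $G$ we are done. If $\mathcal A$ is a half $O(\mathfrak{sg})$ TVA, then $H(\mathcal D^{\mathfrak k})[1]=H_G(\mathcal A)[1]=0$. So the connecting map $H(\mathcal D^{\mathfrak k}/\mathcal D^{\mathfrak g})[1]\to\mathbf H_G(\mathcal A)[1]$ is injective. It sends $\partial c^{\zeta'}$ to $\kappa_G(\partial\gamma^{\zeta'})=0$. By Lemma 5.1, $\rho'$ is an isomorphism. $\Box$

### 5.3. Consequences and examples

**Corollary 5.3.** *Suppose that $\mathcal A[0]$ has no elements of negative degree. Then $\rho$ is an isomorphism iff both of the following hold.*

(i) *For each $\zeta'\in\mathfrak z^*$ there is a $\Gamma\in\mathcal A[1]$ with $L_\zeta(1)\Gamma=\langle\zeta',\zeta\rangle$ for all $\zeta\in\mathfrak z$.*

(ii) *$1\in\mathfrak{sg}_j[t]\mathcal A$ for each $j$.*

*These conditions are sufficient without the assumption on degrees.*

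Proof: The preceding proof shows that (a) holds iff the classes $\zeta'\otimes1\in H_G(\mathcal Z(\mathcal A))$ and $1\in H_G(\Phi_{\mathfrak g_j}\mathcal A)$ vanish. Conditions (i) and (ii) say that the representing cocycles are zero. In the absence of negative degrees, an exact cocycle of degree zero is zero. $\Box$

For a chiral free half $O(\mathfrak{sg})$ TVA, the connection forms $\theta$ give (ii), and the elements $g\circ_0\theta$ give (i) by Lemma 5.6 of [7]. This recovers Theorem 6.3 of [7]. Likewise, of the three numbered hypotheses behind Corollary 4.24 of [7], only the third is needed.

**Corollary 5.4.** *If $G$ is semisimple and $\mathcal A$ is a simple vertex algebra on which $\mathfrak g$ acts faithfully, then $\mathbf H_G(\mathcal A)\cong H_G(\mathcal A)$.*

Proof: Each $\mathfrak{sg}_j[t]\mathcal A$ is a nonzero ideal, by Lemma 4.1. $\Box$

**Example 5.5.** *Manifolds and singular varieties.* For $\mathcal A=\mathcal Q'(M)$, conditions (i) and (ii) say that no point is fixed by a closed connected normal subgroup of positive dimension. Indeed, evaluation at such a point contradicts (i) or (ii). If there is no such point, the center acts locally freely, which gives (i). Moreover, for an invariant metric and the vector fields $X_i$ of a real orthonormal basis of $\mathfrak g_j$, the forms $\theta_i=\langle X_i,\cdot\rangle/\sum_k|X_k|^2$ satisfy $\iota_{X_i}\theta_i=1$, which gives (ii). For manifolds, this criterion is also accessible by the methods of [8].

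The same criterion holds for any affine scheme $X$ of finite type with an action of $G_{\mathbf C}$, with $\mathcal A$ the algebra of Kähler forms on its arc space. Here (i) says that $\Omega^1_X\to\mathfrak z^*\otimes\mathcal O_X$ is onto, and (ii) says that the functions $L_\xi f$, $\xi\in\mathfrak g_j$, generate the unit ideal. Both can be checked at closed points.

**Remark 5.6.** The proviso attached to (d) cannot be dropped. Let $G$ be a circle, and let $\mathcal A=\mathcal E$ with $d=0$, $L=0$, $\iota=b$. Then $\partial\gamma$ is the differential of the basic element $\partial c\otimes1-1\otimes\partial c$, so (d) holds. But $H_G(\mathcal Z(\mathcal A))=\mathbf C$.

## 6. Failure of Localization

Let $G$ be simple of dimension $n$, acting on itself by translation. Put $\mathcal I=\mathcal Q'(G)$ and $\mathcal N=\mathcal I/\mathbf C$. The map $x\mapsto x\otimes1-1\otimes x$ embeds $\mathcal N$ in $\mathcal Q(G)\otimes\mathcal Q(G)$. Let $\varepsilon$ be a variable of degree and weight zero, killed by $d$ and $\partial$, and put
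$$\mathcal A=\mathbf C\oplus\mathcal N\varepsilon\ \subset\ \mathcal Q(G)\otimes\mathcal Q(G)\otimes\mathbf C[\varepsilon]/(\varepsilon^2).$$
The right side is an $O(\mathfrak{sg})$ TVA, and $\mathcal A$ is an abelian half $O(\mathfrak{sg})$ TVA inside it. Since $\Phi\mathcal I=0$, we have $\Phi\mathcal N=0$. So the summand $\mathbf H_G(\mathcal N)_+$ of $\mathbf H_G(\mathcal A)$ lies in the kernel of $(\rho,\lambda)$.

*Proof of Theorem 1.3, part 2:* We construct nonzero classes in $\mathbf H_G(\mathcal N)_+$. All products below are taken in the abelian algebra $\langle\gamma,c\rangle\otimes\mathcal I$.

By Lemma 5.6 of [7], there is a $G$ map $\Gamma:\mathfrak g\to\mathcal I_{hor}[1]$ with $L_\xi(1)\Gamma_\eta=\langle\xi,\eta\rangle$. Put
$$\psi_1=\gamma^i\partial c^i,\qquad a_1=\gamma^i\Gamma_{\xi_i},\qquad\psi_2=\partial\psi_1,\qquad a_2=\partial a_1.$$
As in the proof of Theorem 5.7 of [7], the $a_k$ are horizontal, while $d\psi_k$ and $\chi_k=\psi_k-da_k$ are basic. The element
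$$z=(d\psi_1)\,a_2-(d\psi_2)\,a_1+\chi_1\chi_2$$
is horizontal, and $dz=d(\psi_1\psi_2)\in\mathcal W\otimes1$. So the image of $z$ in $\mathcal W\otimes\mathcal N$ is a basic cocycle, of degree $6$ and weight $3$.

Suppose that it is the differential of a basic element. By (2.1), that element lifts to a horizontal $y\in\mathcal W\otimes\mathcal I$. Then $u=z-dy$ lies in $\mathcal W\otimes1$, and is killed by every product of two operators $\iota_\xi(m)$. So its components have ghost number at most one. Also $\psi_1\psi_2-u$ is closed of positive weight, hence exact in $\mathcal W$.

Consider
$$\Lambda=(\beta^ib^i)(2)\,(\beta^jb^j)(3):\mathcal W^6[3]\to\mathcal W^0[0]=\mathbf C.$$
Since $\beta^ib^i$ is closed and $\mathcal W^{-1}[0]=0$, $\Lambda$ kills exact elements. It also kills $u$, because it lowers ghost number by two. So $\Lambda(\psi_1\psi_2)=0$.

We now compute this number directly. Write $\gamma_k=\gamma(-k-1)$, $c_k=c(-k-1)$, and $D_{kl}=\frac{\partial}{\partial\gamma^i_k}\frac{\partial}{\partial c^i_l}$. Then
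$$\psi_1\psi_2=(\gamma_0\cdot c_1)(\gamma_1\cdot c_1+2\gamma_0\cdot c_2),$$
and on this element $\Lambda=D_{01}(D_{11}+D_{02})$. We find
$$D_{11}(\psi_1\psi_2)=(1-n)\psi_1,\qquad D_{02}(\psi_1\psi_2)=-2(n+1)\psi_1,\qquad D_{01}\psi_1=n.$$
Hence $\Lambda(\psi_1\psi_2)=-n(3n+1)\neq0$, a contradiction.

Finally, suppose that $G$ has rank at least two. Choose the $\xi_i$ so that $G$ acts by real matrices, and let $P$ be a basic invariant of degree $k>2$ with real coefficients. Repeat the argument with
$$\psi_2=\partial_iP(\gamma)\,\partial c^i,\qquad a_2=\partial_iP(\gamma)\,\Gamma_{\xi_i},\qquad\Lambda=(\beta^ib^i)(2)\,\big(\partial_jP(\beta)\,b^j\big)(k).$$
Here $d\psi_2=\partial(P(\gamma))$ is basic, $\partial_jP(\beta)b^j=-d(P(\beta))$ is closed, and $z$ has weight $2$.

As a polynomial in $\gamma_0$ and $c_1$, the element $\psi_1\psi_2$ is the exterior product of the differentials of $\frac12\langle x,x\rangle$ and $P$. It is nonzero, because these invariants are algebraically independent. On it, $\Lambda$ acts as the same real polynomial in $\partial/\partial\gamma_0$ and $\partial/\partial c_1$. So $\Lambda(\psi_1\psi_2)$ is, up to sign, a positive combination of the squares of its coefficients, and we reach the same contradiction. $\Box$
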